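\documentclass[10pt,reqno]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[text={150mm,240mm},centering]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\BB}{\mathbf{B}_k}
\newcommand{\II}{\mathbf{I}_k}

\begin{document}

\title[Modularity of logarithmic parafermion characters]{Modularity of logarithmic parafermion characters from Jacobi's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weight $1$ parts of the atypical characters of the extended parafermion algebras $\mathsf{B}_k$, for negative admissible levels $k$, are shown to be products of Dedekind's eta function and unary theta series. The theorem of Auger, Creutzig and Ridout that these parts define a finite-dimensional vector-valued modular form then follows from one Poisson summation. A normalisation in their S-matrix is corrected when the numerator of $k+2$ is even. The factorisation also shows that their upper bound for the dimension is always attained.
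\end{abstract}

\maketitle

\section{Introduction}

The characters of a logarithmic vertex operator algebra need not span a representation of the modular group. If the algebra is $C_2$-cofinite, then they do so once finitely many pseudotraces are adjoined \cite{Miy}. Finding this behaviour in a new family of characters is therefore evidence for $C_2$-cofiniteness.

Auger, Creutzig and Ridout \cite{ACR} found it for certain simple current extensions $\mathsf{B}_k$ of the parafermion cosets of $\mathsf{L}_k(\mathfrak{sl}_2)$, with $k=-2+\frac{u}{v}$ admissible and negative. Under two assumptions on the module categories, they split the atypical characters into parts of modular weights $0$ and $1$. The weight $1$ parts $\Gamma_{\mu;r}$ are explicit alternating sums of products of Virasoro minimal model characters and derivatives of theta functions. Their main theorem \cite[Thm.~4.17]{ACR} gives the S- and T-transforms of the $\Gamma_{\mu;r}$.

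The proof in \cite{ACR}, which is the only one that we know of, transforms both factors of every product. It then evaluates a trigonometric sum, recombines the two families of surviving terms and reassembles the Kac table, with separate arguments for odd and even $u$. Here, we evaluate the alternating sum \emph{before} transforming it. Completing a square and applying Jacobi's formula for $\eta^3$ removes the Virasoro characters and the derivatives at once. What remains is $\eta$ times a theta series in one summation variable, which is transformed in the same way at every level.

The change of variables that we use is classical: it is the one behind Schr\"oter's formula for a product of two theta functions \cite[p.~111]{BB}. Lattice manipulations of this kind were applied to minimal model characters by Taormina and Wilson \cite{TW}. A quadratic form with the same discriminant as ours governs the double sums for admissible-level string functions \cite{SW}, which Borozenets and Mortenson \cite{BM} expressed through false theta functions at negative levels. The case $k=-\frac12$ of our factorisation is the familiar appearance of $\eta^2$ in the $c=-2$ triplet characters, see \cite{Flo}. We have not found the general case in the literature.

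\subsection{Classical results}

Throughout, $\tau$ lies in the upper half-plane, $q^x=\ee^{2\pi\ii\tau x}$, $\eta=q^{1/24}\prod_{n\ge1}(1-q^n)$ and square roots are principal. For odd $m$, let $\eps(m)=(-1)^{(m-1)/2}$. This function is odd, multiplicative and satisfies $\eps(m+2j)=(-1)^j\eps(m)$. The proof of the main theorem uses only the following two facts.

\begin{result}[Jacobi, see {\cite[Thm.~357]{HW}}] \label{res:jacobi}
We have
\begin{equation} \label{eq:jacobi}
	\sum_{m\text{ odd}} \eps(m)\,q^{m^2/8}=0, \qquad
	\sum_{m\text{ odd}} \eps(m)\,m\,q^{m^2/8}=2\eta^3,
\end{equation}
where the sums run over odd integers of both signs.
\end{result}
\noindent The first identity holds simply because $\eps$ is odd.

\begin{result} \label{res:poisson}
We have $\eta(-1/\tau)=\sqrt{-\ii\tau}\,\eta(\tau)$ \cite[Thm.~3.1]{Apo}. Moreover, for $N>0$ and real $\alpha$ and $\beta$, Poisson summation of a Gaussian gives
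\begin{equation} \label{eq:poisson}
	\sum_{j\in\ZZ} \ee^{-2\pi\ii\beta j}\,\ee^{-\pi\ii N(j+\alpha)^2/\tau}
	=\sqrt{\frac{-\ii\tau}{N}}\sum_{n\in\beta+\ZZ}\ee^{2\pi\ii\alpha n}\,q^{n^2/2N}.
\end{equation}
\end{result}

\subsection{Outline and results}

Section~\ref{sec:parts} recalls the definition of the $\Gamma_{\mu;r}$, proves the factorisation (Proposition~\ref{prop:factor}) and reads off their symmetries. Section~\ref{sec:mod} deduces the modularity theorem (Theorem~\ref{thm:main}). No result of \cite{ACR} is used in these proofs, nor is either of the categorical assumptions made there.

For odd $u$, Theorem~\ref{thm:main} is exactly \cite[Thm.~4.17]{ACR}. For even $u$, the coefficients printed there belong to a slightly larger summation range than the stated one. We prove the formula for both ranges (Remark~\ref{rem:compare}) and show by example that the correction is needed. All references to \cite{ACR} are to its arXiv version.

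Section~\ref{sec:comp} contains two complements that the theorem does not depend on. We show that the spanning set in the theorem is a basis (Proposition~\ref{prop:basis}), as was expected in \cite[Rem.~4.16]{ACR}. We also give a short derivation of the splitting of the characters into their weight $0$ and weight $1$ parts (Proposition~\ref{prop:chars}).

\section{The weight $1$ parts} \label{sec:parts}

In this section, we put the functions of interest into closed form. Fix coprime integers $u,v\ge2$ with $u<2v$ and set
\begin{equation}
	w=2v-u, \qquad t=\frac{u}{v}, \qquad k=t-2=-\frac{w}{v}, \qquad \LL=2w\ZZ.
\end{equation}
Since $u$, $v$ and $w$ are positive, the theta series below converge absolutely and locally uniformly in $\tau$, and so may be rearranged freely.

\subsection{Definitions}

The Virasoro minimal model characters and the theta function derivatives are
\begin{equation} \label{eq:ingredients}
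	\chi_{r,s}=\frac{1}{\eta}\sum_{n\in\ZZ}\Bigl[q^{(2uvn+vr-us)^2/4uv}-q^{(2uvn+vr+us)^2/4uv}\Bigr], \qquad
	\vartheta'_{\lambda+\LL}=-\frac{1}{2w}\sum_{x\in\lambda+\LL}x\,q^{-x^2/4k}.
\end{equation}
For integers $\mu$ and $r$ with $1\le r\le u-1$ and $\mu+r$ odd, the weight $1$ parts are defined in \cite[Sec.~4.6]{ACR} by
\begin{equation} \label{eq:defGamma}
	\Gamma_{\mu;r}=\sum_{s=1}^{v-1}(-1)^{s-1}\frac{\chi_{r,s}}{\eta}\Bigl[\vartheta'_{\mu+sk+\LL}-\vartheta'_{\mu-sk+\LL}\Bigr].
\end{equation}
Their span is denoted by $V_k$. The central charge and conformal weights that enter the T-transform are
\begin{equation} \label{eq:weights}
	\tilde c=2-\frac{6}{t}, \qquad
	\delta_{\mu;r}=\frac{r^2-1}{4t}-\frac{\mu^2}{4k}+\max\Bigl\{0,\frac{|\mu|-r+1}{2}\Bigr\}.
\end{equation}
The last term of $\delta_{\mu;r}$ is an integer.

\subsection{Factorisation}

For any integers $\mu$ and $r$ with $\mu+r$ odd, introduce the unary theta series
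\begin{equation} \label{eq:defTheta}
	\Theta_{\mu;r}=\sum_{b\in\mu+\LL}\eps(r-b)\,q^{(ub+wr)^2/8uw}.
\end{equation}

\begin{proposition} \label{prop:factor}
For $1\le r\le u-1$ and $\mu+r$ odd, we have
\begin{equation} \label{eq:factor}
	\Gamma_{\mu;r}=\frac{\eta}{2v}\bigl(\Theta_{\mu;r}+\Theta_{-\mu;r}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The two halves of the series for $\eta\chi_{r,s}$ are the sums of $q^{(vr-us')^2/4uv}$ over $s'\in s+2v\ZZ$ and over $s'\in-s+2v\ZZ$. If $D_s$ is any odd $2v$-periodic function of $s\in\ZZ$, then $D_0=D_v=0$ and so
\begin{equation} \label{eq:unfold}
	\sum_{s=1}^{v-1}(-1)^{s-1}\,\eta\chi_{r,s}\,D_s=\sum_{s\in\ZZ}(-1)^{s-1}q^{(vr-us)^2/4uv}\,D_s.
\end{equation}
The bracket in \eqref{eq:defGamma} is such a function, because $2vk\in\LL$. Writing it as $-\vartheta'_{-\mu-sk+\LL}-\vartheta'_{\mu-sk+\LL}$ and expanding, we obtain
\begin{equation} \label{eq:double}
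	\eta^2\,\Gamma_{\mu;r}=\frac{1}{2vw}\sum_{\pm}\sum_{b\in\pm\mu+\LL}\ \sum_{s\in\ZZ}(-1)^{s-1}(vb+ws)\,q^{(vr-us)^2/4uv+(vb+ws)^2/4vw}.
\end{equation}
Fix $b$, put $y=ub+wr$ and replace $s$ by $m=2s+b-r$, which runs over the odd integers. As $u+w=2v$, we have
\begin{equation} \label{eq:change}
	vr-us=\frac{y-um}{2}, \qquad vb+ws=\frac{y+wm}{2}, \qquad (-1)^{s-1}=\eps(r-b)\,\eps(m).
\end{equation}
The cross terms in the exponent cancel, leaving $y^2/8uw+m^2/8$. By Result~\ref{res:jacobi}, the sum over $s$ is therefore
\begin{equation}
	\eps(r-b)\,q^{y^2/8uw}\sum_{m\text{ odd}}\eps(m)\,\frac{y+wm}{2}\,q^{m^2/8}=w\,\eta^3\,\eps(r-b)\,q^{y^2/8uw}.
\end{equation}
Summing over $b$ gives \eqref{eq:factor}.
\end{proof}

\subsection{Symmetries}

The series $\Theta_{\mu;r}$ depends on $\mu$ only modulo $\LL$. The substitutions $(b,r)\mapsto(-b,-r)$ and $(b,r)\mapsto(-w-b,u-r)$ both negate $ub+wr$. They send $r-b$ to $-(r-b)$ and $2v-(r-b)$, respectively, so
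\begin{equation} \label{eq:symTheta}
	\Theta_{-\mu;-r}=-\Theta_{\mu;r}, \qquad \Theta_{w-\mu;u-r}=(-1)^{v-1}\Theta_{\mu;r}.
\end{equation}
Proposition~\ref{prop:factor} now gives the relations of \cite[Lem.~4.13]{ACR}:
\begin{equation} \label{eq:symGamma}
	\Gamma_{\mu+2w;r}=\Gamma_{\mu;r}=\Gamma_{-\mu;r}, \qquad \Gamma_{w-\mu;u-r}=(-1)^{v-1}\Gamma_{\mu;r}.
\end{equation}

Let $\II$ be the set of pairs $(\mu;r)$ with $\mu\in\ZZ/\LL$, $1\le r\le u-1$ and $\mu+r$ odd. The commuting involutions $(\mu;r)\mapsto(-\mu;r)$ and $(\mu;r)\mapsto(w-\mu;u-r)$ define an action of $\ZZ_2\times\ZZ_2$ on $\II$. The first lets us take $0\le\mu\le w$, and the second is then the reflection of the rectangle $[0,w]\times[1,u-1]$ through its centre. Each orbit thus has exactly one representative in
\begin{equation} \label{eq:defB}
	\BB=\bigl\{(\mu;r) : 0\le\mu\le w,\ 1\le r\le\tfrac u2,\ \mu+r\text{ odd, and }\mu\le\tfrac w2\text{ if }r=\tfrac u2\bigr\}.
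\end{equation}
The product of the involutions shifts $\mu$ by $w$ and so fixes nothing. Inspecting the fixed points of the involutions themselves, we see that the orbit of $(\mu;r)\in\BB$ has $2A_{\mu;r}$ elements, where
\begin{equation} \label{eq:defA}
	A_{\mu;r}=
	\begin{cases}
		1 & \text{if $\mu\in\{0,w\}$ or $(\mu;r)=(\frac w2;\frac u2)$,}\\
		2 & \text{otherwise.}
	\end{cases}
\end{equation}

To count $\BB$, let $M=(u-1)(w+1)$. For odd $u$, the rectangle has $\frac12M$ integer points with $\mu+r$ odd and the reflection fixes none of them. For even $u$, it has $\frac12(M+1)$ such points and the centre is one of them, since $\frac w2+\frac u2=v$ is then odd. Hence,
\begin{equation} \label{eq:count}
	|\BB|=
	\begin{cases}
		\frac14M=\frac14(u-1)(w+1) & \text{if $u$ is odd,}\\[2pt]
		\frac14(M+3)=\frac14uw-\frac12(v-1-u) & \text{if $u$ is even.}
	\end{cases}
\end{equation}

\section{Modularity} \label{sec:mod}

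We now transform the $\Theta_{\mu;r}$ and deduce the main theorem. Sums over $(\mu';r')$ are always restricted to $\mu'+r'$ odd.

\subsection{The unary theta series}

The coprimality of $u$ and $v$ enters through the following observation.

\begin{lemma} \label{lem:index}
The map $(b,r)\mapsto ub+wr$ is a bijection from the integer pairs with $0\le r\le u-1$ and $b+r$ odd onto $u+2\ZZ$.
\end{lemma}

\begin{proof}
As $ub+wr=u(b-r)+2vr$, the image lies in $u+2\ZZ$. Given $y\in u+2\ZZ$, the number $b-r=(y-2vr)/u$ is an odd integer precisely when $vr\equiv\frac12(y-u)\pmod u$. This determines $r$, and hence $b$, uniquely.
\end{proof}

\begin{proposition} \label{prop:thetaS}
For any integers $\mu$ and $r$ with $\mu+r$ odd, we have
\begin{equation} \label{eq:thetaS}
	\Theta_{\mu;r}(-1/\tau)=-\ii\sqrt{\frac{-\ii\tau}{uw}}\ \sum_{r'=0}^{u-1}\ \sum_{\mu'\in\ZZ/\LL}\ee^{\pi\ii(rr'/t-\mu\mu'/k)}\,\Theta_{\mu';r'}(\tau).
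\end{equation}
\end{proposition}

\begin{proof}
Let $x=u\mu+wr$ and put $b=\mu+2wj$ in \eqref{eq:defTheta}, so that $\eps(r-b)=(-1)^{wj}\eps(r-\mu)$. Then \eqref{eq:poisson}, with $N=uw$, $\alpha=x/2uw$, $\beta=w/2$ and $n=y/2$, gives
\begin{equation}
	\Theta_{\mu;r}(-1/\tau)=\sqrt{\frac{-\ii\tau}{uw}}\ \eps(r-\mu)\sum_{y\in w+2\ZZ}\ee^{\pi\ii xy/2uw}\,q^{y^2/8uw}.
\end{equation}
Since $w+2\ZZ=u+2\ZZ$, we may write $y=ub'+wr'$ as in Lemma~\ref{lem:index}. Using $u+w=2v$ again, we have
\begin{equation} \label{eq:polar}
	\frac{(u\mu+wr)(ub'+wr')}{2uw}=\frac{rr'}{t}-\frac{\mu b'}{k}-\frac{(r-\mu)(r'-b')}{2}.
\end{equation}
The last term contributes the phase $-\ii\,\eps(r-\mu)\,\eps(r'-b')$, because $\ee^{-\pi\ii m/2}=-\ii\,\eps(m)$ for odd $m$. The phase $\ee^{-\pi\ii\mu b'/k}$ depends only on the class $\mu'$ of $b'$ modulo $\LL$. Collecting the terms of each class gives \eqref{eq:thetaS}.
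\end{proof}

\subsection{The vector-valued modular form}

\begin{theorem} \label{thm:main}
The $\Gamma_{\mu;r}$ with $(\mu;r)\in\BB$ span $V_k$, so $\dim V_k$ is bounded by \eqref{eq:count}. They define a vector-valued modular form of weight $1$: for all $1\le r\le u-1$ and $\mu+r$ odd,
\begin{subequations}
\begin{equation} \label{eq:main}
	\Gamma_{\mu;r}(-1/\tau)=-\ii\tau\sum_{(\mu';r')\in\BB}\mathrm{S}_{(\mu;r)(\mu';r')}\,\Gamma_{\mu';r'}(\tau), \qquad
	\Gamma_{\mu;r}(\tau+1)=\ee^{2\pi\ii(\delta_{\mu;r}-\tilde c/24)}\,\Gamma_{\mu;r}(\tau),
\end{equation}
where, with $A_{\mu';r'}$ as in \eqref{eq:defA},
\begin{equation} \label{eq:Smatrix}
	\mathrm{S}_{(\mu;r)(\mu';r')}=\frac{2A_{\mu';r'}}{\sqrt{uw}}\sin\frac{\pi rr'}{t}\cos\frac{\pi\mu\mu'}{k}.
\end{equation}
\end{subequations}
\end{theorem}

\begin{proof}
The spanning statement follows from \eqref{eq:symGamma}. By \eqref{eq:factor}, $\Gamma_{\mu;r}$ is holomorphic and its $q$-exponents are positive. Modulo $\ZZ$, they have the form
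\begin{equation}
	\frac1{24}+\frac{(ub+wr)^2}{8uw}=\frac1{24}+\frac{r^2}{4t}-\frac{b^2}{4k}-\frac{(r-b)^2}{8}
	\equiv\frac{r^2}{4t}-\frac{\mu^2}{4k}-\frac1{12}\equiv\delta_{\mu;r}-\frac{\tilde c}{24},
\end{equation}
with $b\in\pm\mu+\LL$, because odd squares are $1$ modulo $8$. This is the T-transform.

For the S-transform, \eqref{eq:factor} and \eqref{eq:symTheta} give $\Gamma_{\mu;r}=\frac{\eta}{2v}(\Theta_{\mu;r}-\Theta_{\mu;-r})$. Proposition~\ref{prop:thetaS} and the transformation of $\eta$ therefore yield
\begin{equation}
	\Gamma_{\mu;r}(-1/\tau)=\frac{-\ii\tau}{\sqrt{uw}}\sum_{(\mu';r')\in\II}\sin\frac{\pi rr'}{t}\,\ee^{-\pi\ii\mu\mu'/k}\,\frac{\eta(\tau)}{v}\,\Theta_{\mu';r'}(\tau),
\end{equation}
the terms with $r'=0$ having vanished. The left-hand side is even in $\mu$, so we may replace the exponential by a cosine. Averaging the summand over $\mu'\mapsto-\mu'$ then gives
\begin{equation} \label{eq:unfolded}
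	\Gamma_{\mu;r}(-1/\tau)=\frac{-\ii\tau}{\sqrt{uw}}\sum_{(\mu';r')\in\II}\sin\frac{\pi rr'}{t}\cos\frac{\pi\mu\mu'}{k}\,\Gamma_{\mu';r'}(\tau).
\end{equation}
This summand is even in $\mu'$. Under $(\mu';r')\mapsto(w-\mu';u-r')$, its three factors are multiplied by $-(-1)^{vr}$, $(-1)^{v\mu}$ and $(-1)^{v-1}$, whose product is $1$ as $\mu+r$ is odd. The summand is thus constant on orbits. These have $2A_{\mu';r'}$ elements, which proves the S-transform.
\end{proof}

\begin{remark} \label{rem:compare}
The statement of \cite[Thm.~4.17]{ACR} has, in place of $A_{\mu';r'}$, the coefficients
\begin{equation}
	A^{\circ}_{\mu';r'}=
	\begin{cases}
		\frac12 & \text{if $r'=\frac u2$ and $\mu'\in w\ZZ$,}\\
		2 & \text{if $r'\ne\frac u2$ and $\mu'\notin w\ZZ$,}\\
		1 & \text{otherwise.}
	\end{cases}
\end{equation}
On $\BB$, we have $A^\circ=A$ except when $r'=\frac u2$ and $\mu'<\frac w2$, in which case $A^\circ=\frac12A$. In particular, the two statements coincide for odd $u$. For even $u$, the summands of \eqref{eq:unfolded} at $(\mu';\frac u2)$ and $(w-\mu';\frac u2)$ are equal. It follows that \eqref{eq:main} also holds with the coefficients $A^\circ$, provided that the row $r'=\frac u2$ is summed over $0\le\mu'\le w$. This is the range that the proof in \cite{ACR} arrives at. Cutting it down to $\BB$ requires the change from $A^\circ$ to $A$.
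\end{remark}

\subsection{Examples}

For $k=-\frac12$, we have $(u,v,w)=(3,2,1)$ and $\BB=\{(0;1)\}$. Euler's pentagonal number theorem gives $\Theta_{0;1}=\eta$, so $\Gamma_{0;1}=\frac12\eta^2$. This agrees with $\mathrm{S}=\frac{2}{\sqrt3}\sin\frac{2\pi}{3}=1$.

For $k=-\frac43$, we have $(u,v,w)=(2,3,4)$ and $\BB=\{(0;1),(2;1)\}$. Our formulae read
\begin{equation}
	\Gamma_{0;1}=\frac{\eta}{6}\sum_{n\in\ZZ}q^{(n+1/2)^2}, \qquad
	\Gamma_{2;1}=-\frac{\eta}{6}\sum_{n\in\ZZ}q^{n^2}, \qquad
	\mathrm{S}=-\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},
\end{equation}
as one may confirm from the classical transformations of these two theta constants. Using $A^\circ$ on $\BB$ would halve the first column of $\mathrm{S}$. As $\Gamma_{0;1}\neq0$, the correction in Remark~\ref{rem:compare} is necessary.

\section{Complements} \label{sec:comp}

\subsection{Linear independence}

After dividing by $\eta$, different orbits contribute different powers of $q$. This settles the dimension of $V_k$.

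\begin{proposition} \label{prop:basis}
The $\Gamma_{\mu;r}$ with $(\mu;r)\in\BB$ form a basis of $V_k$. Hence, $\dim V_k=\bigl\lceil\frac14(u-1)(w+1)\bigr\rceil$.
\end{proposition}

\begin{proof}
Fix $(\mu;r)\in\BB$ and let $x=u\mu+wr$, so that $-x=u(-w-\mu)+w(u-r)$. By Lemma~\ref{lem:index}, exactly two terms among all the series $\Theta_{\mu';r'}$, $(\mu';r')\in\II$, involve $q^{x^2/8uw}$. One belongs to $\Theta_{\mu;r}$ and has coefficient $\eps(r-\mu)$. The other belongs to $\Theta_{w-\mu;u-r}$ and has coefficient $(-1)^{v-1}\eps(r-\mu)$. By \eqref{eq:factor}, this power of $q$ is absent from $\Gamma_{\mu';r'}/\eta$ for every other $(\mu';r')\in\BB$.

It is present in $\Gamma_{\mu;r}/\eta$. Indeed, the first term contributes, while the second can only contribute if $r=\frac u2$. In that case, $v$ is odd and the two coefficients have the same sign. Linear independence follows and \eqref{eq:count} gives the dimension.
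\end{proof}

\subsection{Atypical characters}

We finish by relating the $\Gamma_{\mu;r}$ to characters. Write $E(x)=q^{-x^2/4k}$ and $\vartheta_{\lambda+\LL}=\sum_{x\in\lambda+\LL}E(x)$. For $1\le r\le u-1$ and $\lambda+r$ odd, define
\begin{equation} \label{eq:defc}
	c_{\lambda;r}=\sum_{s=1}^{v-1}(-1)^{s-1}\frac{\chi_{r,s}}{\eta}\sum_{j\ge0}\bigl[E(\lambda-sk+2wj)-E(\lambda+sk+2w(j+1))\bigr].
\end{equation}
Under the assumptions of \cite{ACR}, this is the character of the parafermion module $\mathcal{C}^{\mathcal{L}}_{\lambda;r}$, and its sum over $\lambda\in\mu+\LL$ is the character of the atypical $\mathsf{B}_k$-module $\mathcal{B}^{\mathcal{L}}_{\mu;r}$ \cite[Props.~3.3 and~4.3]{ACR}. The following form of \cite[Prop.~4.11]{ACR} is an identity of series and holds without those assumptions.

\begin{proposition} \label{prop:chars}
For $1\le r\le u-1$ and $\mu+r$ odd, we have
\begin{equation} \label{eq:chars}
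	\sum_{\lambda\in\mu+\LL}c_{\lambda;r}=\Gamma_{\mu;r}+\sum_{s=1}^{v-1}(-1)^{s-1}\,\frac{v-s}{2v}\,\frac{\chi_{r,s}}{\eta}\bigl[\vartheta_{\mu+sk+\LL}+\vartheta_{\mu-sk+\LL}\bigr].
\end{equation}
\end{proposition}

\begin{proof}
If $j$ ran over $\ZZ$ in \eqref{eq:defc}, then the inner sum would be
\begin{equation}
	D_s=\vartheta_{\lambda-sk+\LL}-\vartheta_{\lambda+sk+\LL}=\sum_{\pm}\pm\sum_{b\in\pm\lambda+\LL}q^{(vb+ws)^2/4vw},
\end{equation}
which is odd and $2v$-periodic in $s$. Applying \eqref{eq:unfold} and \eqref{eq:change}, the sum over $s$ at fixed $b$ would vanish by the first identity of \eqref{eq:jacobi}. We may therefore replace $\sum_{j\ge0}$ by $-\sum_{j<0}$ in \eqref{eq:defc}. These two expressions show that, for fixed $\tau$, $c_{\lambda;r}$ has Gaussian decay as $\lambda\to+\infty$ and $\lambda\to-\infty$, respectively. Summation by parts is thus justified and gives
\begin{align}
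	\sum_{\lambda\in\mu+\LL}c_{\lambda;r}
	&=\sum_{\lambda\in\mu+\LL}\frac{\lambda+w}{2w}\bigl(c_{\lambda;r}-c_{\lambda+2w;r}\bigr)\notag\\
	&=\sum_{s=1}^{v-1}(-1)^{s-1}\frac{\chi_{r,s}}{\eta}\sum_{\lambda\in\mu+\LL}\frac{\lambda+w}{2w}\bigl[E(\lambda-sk)-E(\lambda+sk+2w)\bigr].
\end{align}
The last sum over $\lambda$ equals $\vartheta'_{\mu+sk+\LL}-\vartheta'_{\mu-sk+\LL}+\frac{w+sk}{2w}(\vartheta_{\mu+sk+\LL}+\vartheta_{\mu-sk+\LL})$. Since $\frac{w+sk}{2w}=\frac{v-s}{2v}$, we obtain \eqref{eq:chars}.
\end{proof}

The products $\chi_{r,s}\,\vartheta_{\lambda+\LL}/\eta$, with $\lambda\in\frac1v\ZZ$, are the standard $\mathsf{B}_k$-characters and have modular weight $0$ \cite[Sec.~4.4]{ACR}. So \eqref{eq:chars} identifies $\Gamma_{\mu;r}$ as the weight $1$ part of the atypical character, and Proposition~\ref{prop:factor} gives this part in closed form.

\end{document}
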